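\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\title{A short proof of the existence threshold for ground states of
Sobolev critical scalar field equations with combined powers
in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\Delta u+\omega u=|u|^{p-1}u+|u|^{4}u$ in $\R^{3}$
with $1<p\le 3$. Akahori, Ibrahim, Kikuchi and Nawa, and independently Wei and
Wu, proved by blow-up analysis that ground states exist below a finite
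threshold frequency, do not exist above it, and exist at the threshold if
$p<3$. We derive these results from one elementary inequality for radial
solutions, with no blow-up analysis, and obtain an explicit bound for the
threshold (see Theorems \ref{thm-main} and \ref{thm-end}). The same inequality
gives the gap between the Nehari level and the least action of solutions
(see Theorem \ref{thm-gap}).
\end{abstract}

\section{Introduction}

Let $1<p<5$ and $\omega>0$. This paper concerns the minimization problem
\begin{equation}\label{m-N}
m_{\omega}^{\cN}:=\inf\big\{\cS_{\omega}(u)\colon
u\in H^{1}(\R^{3})\setminus\{0\},\ \cN_{\omega}(u)=0\big\}
\end{equation}
for complex-valued functions, where the action and the Nehari functional are
\begin{align*}
\cS_{\omega}(u)&:=\frac12\|\nabla u\|_{L^2}^{2}+\frac{\omega}{2}\|u\|_{L^2}^{2}
-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac16\|u\|_{L^6}^{6},\\
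\cN_{\omega}(u)&:=\|\nabla u\|_{L^2}^{2}+\omega\|u\|_{L^2}^{2}
-\|u\|_{L^{p+1}}^{p+1}-\|u\|_{L^6}^{6}.
\end{align*}
A minimizer for \eqref{m-N} is called a \emph{ground state}. The associated
Euler--Lagrange equation is
\begin{equation}\label{sp}
-\Delta u+\omega u=|u|^{p-1}u+|u|^{4}u,\qquad u\in H^{1}(\R^{3}),
\end{equation}
which describes the standing waves $e^{i\omega t}u(x)$ of an energy-critical
nonlinear Schr\"odinger equation. We also consider the least action of
solutions,
\[
m_{\omega}^{S}:=\inf\big\{\cS_{\omega}(u)\colon
\text{$u$ is a nontrivial complex-valued solution to \eqref{sp}}\big\},
\]
with $\inf\emptyset=\infty$. Every solution satisfies $\cN_{\omega}(u)=0$, and
hence $m_{\omega}^{\cN}\le m_{\omega}^{S}$.

The level at which compactness can fail is
\begin{equation}\label{sigma}
m_{\infty}:=\frac13\sigma^{\frac32},\qquad\text{where}\quad
\sigma:=\inf_{u\in H^{1}(\R^{3})\setminus\{0\}}
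\frac{\|\nabla u\|_{L^2}^{2}}{\|u\|_{L^6}^{2}}
\end{equation}
is the Sobolev constant. Its value is $\sigma=3(\pi/2)^{4/3}$
(see \cite{Talenti}). The next two propositions are standard and go back to
Brezis and Nirenberg \cite{BN}. We prove them in Appendices \ref{app-exist}
and \ref{app-mono}.

\begin{proposition}\label{prop-exist}
Assume $1<p<5$ and $m_{\omega}^{\cN}<m_{\infty}$. Then there is a nonnegative
radial ground state, and it solves \eqref{sp}.
\end{proposition}

\begin{proposition}\label{prop-mono}
Assume $1<p<5$. Then:
\begin{enumerate}
\item[\rm (i)] $m_{\omega}^{\cN}$ is nondecreasing in $\omega$,
$0<m_{\omega}^{\cN}\le m_{\infty}$, and $m_{\omega}^{\cN}\to0$ as $\omega\to0$.
\item[\rm (ii)] If $m_{\omega}^{\cN}$ is attained, then
$m_{\omega'}^{\cN}<m_{\omega}^{\cN}$ for all $0<\omega'<\omega$.
\end{enumerate}
\end{proposition}

Define the threshold frequency by
\[
\omega_{c}^{\cN}:=\sup\{\omega>0\colon m_{\omega}^{\cN}<m_{\infty}\}.
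\]
By Proposition \ref{prop-mono} (i), we have $\omega_{c}^{\cN}>0$ and
\begin{equation}\label{dichotomy}
m_{\omega}^{\cN}<m_{\infty}\quad\text{if }\omega<\omega_{c}^{\cN},\qquad
m_{\omega}^{\cN}=m_{\infty}\quad\text{if }\omega>\omega_{c}^{\cN}.
\end{equation}
We also put
\begin{equation}\label{omega-star}
\kappa:=\frac{2(p+1)}{5-p},\qquad
\omega_{*}:=\kappa^{-\frac{4}{5-p}}
\Big(\frac{3m_{\infty}}{\pi}\Big)^{\frac{2(p-1)}{5-p}}.
\end{equation}
Apart from the explicit constant $\omega_{*}$, the following three statements
are Theorems 1.1--1.3 of Akahori, Ibrahim, Kikuchi and Nawa \cite{AIKN}.

\begin{theorem}\label{thm-main}
Assume $1<p\le3$. Then:
\begin{enumerate}
\item[\rm (i)] $0<\omega_{c}^{\cN}\le\omega_{*}<\infty$.
\item[\rm (ii)] There is a ground state for every $0<\omega<\omega_{c}^{\cN}$,
and there is none for any $\omega>\omega_{c}^{\cN}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-end}
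Assume $1<p<3$. Then there is a ground state for $\omega=\omega_{c}^{\cN}$.
\end{theorem}

\begin{theorem}\label{thm-gap}
Assume either that $1<p<3$ and $\omega>\omega_{c}^{\cN}$, or that $p=3$ and
$\omega>\omega_{*}$. Then $m_{\omega}^{\cN}<m_{\omega}^{S}$.
\end{theorem}

\begin{remark}
For $p=3$ we have $\omega_{*}=27\pi^{2}/256$. In a recent preprint, Zhang and
Wang \cite{ZW} use explicit barriers and the variational results of
\cite{AIKN} to show that in this case $\omega_{c}^{\cN}=3\pi^{2}/64$, and that
there is no ground state at the threshold. We neither use nor recover their
result.
\end{remark}

The difficulty in these theorems is to exclude solutions that concentrate at a
point. In \cite{AIKN}, such solutions are rescaled so as to converge to the
Aubin--Talenti function. They are then ruled out by a modulation argument and
by resolvent estimates near a zero energy resonance, building on \cite{CG}.
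Wei and Wu \cite{WW} obtained Theorems \ref{thm-main} and \ref{thm-end}
independently, by a shorter blow-up argument. They use
concentration-compactness, Moser iteration, an ODE estimate of
Atkinson--Peletier type and two exponential barriers to find the size of the
$L^{q}$ norms of the rescaled solutions, and reach a contradiction with
Pohozaev's identity.

Our proof also uses Pohozaev's identity, but it needs no information about the
profile of the solution. We show that every nonnegative radial solution
satisfies
\begin{equation}\label{idea}
|x|^{2}u(x)^{2}\le\frac{\sqrt{\omega}}{2\pi}\|u\|_{L^2}^{2}.
\end{equation}
Together with the radial lemma, this gives
$\|u\|_{L^4}^{4}\le\pi^{-1}\sqrt{\omega}\,\|u\|_{L^2}^{2}\|\nabla u\|_{L^2}^{2}$.
When $p=3$, Pohozaev's identity says that the left-hand side equals
$4\omega\|u\|_{L^2}^{2}$. The mass cancels, and we are left with
\[
4\pi\sqrt{\omega}\le\|\nabla u\|_{L^2}^{2}=3\cS_{\omega}(u),
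\]
so the frequency of a ground state is bounded. When $p<3$, the same computation
bounds the frequency, and an exponent slightly below $4$ bounds the mass from
below. The latter bound is the compactness needed for Theorems \ref{thm-end}
and \ref{thm-gap}.

The fact behind \eqref{idea} is that $u$ cannot decay faster than
$e^{-\sqrt{\omega}|x|}/|x|$. This comparison is classical. It is used in the
proof of \cite[Lemma 3.1]{WW} and in \cite[Lemma 2.6]{ZW} to bound the mass
from below, once the solution is known to be close to a bubble. The
simplification here comes from reading it as an \emph{upper} bound for $u$ at
every radius, in terms of the unknown mass.

The remaining theorem of \cite{AIKN} concerns the value
\[
m_{\omega}^{\cK}:=\inf\big\{\cS_{\omega}(u)\colon
u\in H^{1}(\R^{3})\setminus\{0\},\ \cK(u)=0\big\},
\]
where
\[
\cK(u):=\|\nabla u\|_{L^2}^{2}-\frac{3(p-1)}{2(p+1)}\|u\|_{L^{p+1}}^{p+1}
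-\|u\|_{L^6}^{6}.
\]
It is contained in the following statement, which we prove by the usual
comparison of mountain pass paths.

\begin{theorem}\label{thm-K}
Assume $\frac73<p<5$ and $\omega>0$. Then $m_{\omega}^{\cK}=m_{\omega}^{\cN}$,
and the two problems have the same minimizers. In particular, they have the
same threshold, and Theorems \ref{thm-main} and \ref{thm-end} apply to
$m_{\omega}^{\cK}$ when $p>\frac73$.
\end{theorem}

\noindent{\bf Notation and auxiliary results.}

\noindent(i) We write
$\|u\|_{H^1_\omega}^{2}:=\|\nabla u\|_{L^2}^{2}+\omega\|u\|_{L^2}^{2}$.
For $u\ne0$, the function
$t^{-1}\frac{d}{dt}\cS_{\omega}(tu)=t^{-2}\cN_{\omega}(tu)$ decreases strictly
on $(0,\infty)$ from a positive value to $-\infty$. Let $t_{\omega}(u)$ be its
zero. Then $\cS_{\omega}(tu)$ is strictly increasing on $[0,t_{\omega}(u)]$ and
strictly decreasing afterwards, so that
\begin{equation}\label{minimax}
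m_{\omega}^{\cN}=\inf_{u\ne0}\max_{t>0}\cS_{\omega}(tu).
\end{equation}
If $\cN_{\omega}(u)=0$, then
\begin{equation}\label{coercive}
\cS_{\omega}(u)=\cS_{\omega}(u)-\frac{1}{p+1}\cN_{\omega}(u)
\ge\frac{p-1}{2(p+1)}\|u\|_{H^1_\omega}^{2}.
\end{equation}
For $a,b>0$ and $q>2$,
\begin{equation}\label{max}
\max_{t>0}\Big(\frac{a}{2}t^{2}-\frac{b}{q}t^{q}\Big)
=\Big(\frac12-\frac1q\Big)\big(ab^{-\frac2q}\big)^{\frac{q}{q-2}}.
\end{equation}

\noindent(ii) Every bounded sequence $\{u_{n}\}$ of radial functions in
$H^{1}(\R^{3})$ has a subsequence that converges to some $u$ weakly in $H^{1}$,
almost everywhere, and strongly in $L^{p+1}$ (Strauss \cite{Strauss}). Along it,
$\|u_{n}\|_{L^6}^{6}=\|u\|_{L^6}^{6}+\|u_{n}-u\|_{L^6}^{6}+o(1)$
(Brezis and Lieb \cite{BrL}).

\noindent(iii) By standard elliptic regularity, a nonnegative solution $u$ to
\eqref{sp} is of class $C^{2}$ and tends to $0$ at infinity (see
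\cite[Appendix B]{Struwe} and \cite{BrL2}). It satisfies Pohozaev's identity
\cite[Proposition 1]{BeL}:
\[
\frac12\|\nabla u\|_{L^2}^{2}+\frac{3\omega}{2}\|u\|_{L^2}^{2}
=\frac{3}{p+1}\|u\|_{L^{p+1}}^{p+1}+\frac12\|u\|_{L^6}^{6}.
\]
Combining this with $\cN_{\omega}(u)=0$, we get
\begin{equation}\label{poho}
\|u\|_{L^{p+1}}^{p+1}=\kappa\omega\|u\|_{L^2}^{2},\qquad
\cS_{\omega}(u)=\frac13\|\nabla u\|_{L^2}^{2}.
\end{equation}

\noindent(iv) Let $g\in C^{1}([0,\infty))$ be nondecreasing, with
$g(s)=O(s^{\alpha})$ as $s\to0$ for some $\alpha>1$. Then every positive
$C^{2}$ solution to $-\Delta u+\omega u=g(u)$ in $\R^{3}$ that tends to $0$ at
infinity is radial about some point (Gidas, Ni and Nirenberg \cite{GNN}). We
need this only for Theorem \ref{thm-gap}.

\section{An a priori estimate}

The following inequality replaces the blow-up analysis.

\begin{theorem}\label{thm-key}
Assume $1<p\le3$ and $\omega>0$. Let $u$ be a nontrivial nonnegative radial
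solution to \eqref{sp}, and let $3<q\le4$ satisfy $q\ge p+1$. Then
\begin{equation}\label{key}
(\kappa\omega)^{\frac{q-2}{p-1}}\le
C_{q}\,\omega^{\frac{6-q}{4}}\|u\|_{L^2}^{4-q}\|\nabla u\|_{L^2}^{2q-6},
\end{equation}
where $C_{q}$ depends only on $q$, and $C_{4}=1/\pi$. In particular,
\begin{equation}\label{key4}
\cS_{\omega}(u)\ge
m_{\infty}\Big(\frac{\omega}{\omega_{*}}\Big)^{\frac{5-p}{2(p-1)}}.
\end{equation}
\end{theorem}

\subsection{Preliminaries}

We regard radial functions as functions of $r=|x|$.

\begin{lemma}\label{lem-point}
Let $u$ be a nonnegative radial solution to \eqref{sp}. Then, for all $r>0$,
\[
u(r)\le\min\Big\{\frac{A}{\sqrt r},\,\frac{B}{r}\Big\},\qquad\text{where}\quad
A^{2}:=\frac{\|\nabla u\|_{L^2}^{2}}{4\pi},\quad
B^{2}:=\frac{\sqrt{\omega}\,\|u\|_{L^2}^{2}}{2\pi}.
\]
\end{lemma}

\begin{proof}
The first bound is the radial lemma. By the Cauchy--Schwarz inequality,
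\[
u(r)^{2}=\Big(\int_{r}^{\infty}u'(s)\,ds\Big)^{2}
\le\int_{r}^{\infty}u'(s)^{2}s^{2}\,ds\int_{r}^{\infty}\frac{ds}{s^{2}}
\le\frac{A^{2}}{r}.
\]
For the second, put $k:=\sqrt{\omega}$ and $v(r):=ru(r)\ge0$. Then
$v\in H^{1}(1,\infty)$, and the equation gives
$v''-k^{2}v=-r(u^{p}+u^{5})\le0$. Hence
\[
\big(e^{-kr}(v'+kv)\big)'=e^{-kr}(v''-k^{2}v)\le0.
\]
A nonincreasing function on $(0,\infty)$ that belongs to $L^{2}(1,\infty)$ is
nonnegative. Therefore $-v'\le kv$. Since $v(r)\to0$ as $r\to\infty$,
\[
v(r)^{2}=-2\int_{r}^{\infty}vv'\,ds\le2k\int_{0}^{\infty}v^{2}\,ds=B^{2}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-key}}

\begin{proof}[Proof of Theorem \ref{thm-key}]
The two bounds in Lemma \ref{lem-point} agree at $\rho:=B^{2}/A^{2}$. Since
$3<q<6$,
\begin{align*}
\|u\|_{L^q}^{q}
&\le4\pi A^{q}\int_{0}^{\rho}r^{2-\frac q2}\,dr
+4\pi B^{q}\int_{\rho}^{\infty}r^{2-q}\,dr\\
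&=4\pi\Big(\frac{2}{6-q}+\frac{1}{q-3}\Big)B^{6-q}A^{2q-6}
=C_{q}\,\omega^{\frac{6-q}{4}}\|u\|_{L^2}^{6-q}\|\nabla u\|_{L^2}^{2q-6}.
\end{align*}
The last equality defines $C_{q}$, and
$C_{4}=8\pi/(2\pi\cdot4\pi)=1/\pi$. Next, put
$\theta:=\frac{p-1}{q-2}\in(0,1]$. By \eqref{poho} and H\"older's inequality,
\[
\kappa\omega\|u\|_{L^2}^{2}=\|u\|_{L^{p+1}}^{p+1}
\le\|u\|_{L^2}^{2(1-\theta)}\|u\|_{L^q}^{q\theta},
\]
that is, $(\kappa\omega)^{1/\theta}\|u\|_{L^2}^{2}\le\|u\|_{L^q}^{q}$.
Comparing the two bounds for $\|u\|_{L^q}^{q}$ gives \eqref{key}.

For $q=4$, \eqref{key} reads
$\|\nabla u\|_{L^2}^{2}\ge\pi\kappa^{\frac{2}{p-1}}\omega^{\frac{5-p}{2(p-1)}}$.
By \eqref{poho} and \eqref{omega-star}, this is \eqref{key4}.
\end{proof}

For $p<3$ we may also take $q<4$, and this gives compactness.

\begin{corollary}\label{cor-compact}
Assume $1<p<3$ and $\omega_{n}\to\omega>0$. Suppose that, for each $n$, there
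is a nontrivial nonnegative radial solution $u_{n}$ to \eqref{sp} with frequency
$\omega_{n}$, and that
$\limsup_{n\to\infty}\cS_{\omega_{n}}(u_{n})\le m_{\omega}^{\cN}$.
Then $m_{\omega}^{\cN}$ is attained.
\end{corollary}

\begin{proof}
By \eqref{coercive}, $\{u_{n}\}$ is bounded in $H^{1}$. Hence \eqref{key} with
$q=\frac{p+5}{2}\in(3,4)$ gives $\liminf_{n\to\infty}\|u_{n}\|_{L^2}>0$. By
\eqref{poho}, also $\liminf_{n\to\infty}\|u_{n}\|_{L^{p+1}}>0$. So a
subsequence converges weakly in $H^{1}$, almost everywhere and strongly in
$L^{p+1}$ to a nonnegative function $u\ne0$. Since $u_{n}^{5}\to u^{5}$ weakly
in $L^{6/5}$, the limit solves \eqref{sp}. Thus $\cN_{\omega}(u)=0$, and by
\eqref{poho},
\[
\cS_{\omega}(u)=\frac13\|\nabla u\|_{L^2}^{2}
\le\liminf_{n\to\infty}\frac13\|\nabla u_{n}\|_{L^2}^{2}
=\liminf_{n\to\infty}\cS_{\omega_{n}}(u_{n})\le m_{\omega}^{\cN}.\qedhere
\]
\end{proof}

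\section{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We already know that $\omega_{c}^{\cN}>0$. Let $0<\omega<\omega_{c}^{\cN}$. By
\eqref{dichotomy} and Proposition \ref{prop-exist}, there is a nonnegative
radial ground state $u$, which solves \eqref{sp} and satisfies
$\cS_{\omega}(u)<m_{\infty}$. Then \eqref{key4} gives $\omega<\omega_{*}$.
Hence $\omega_{c}^{\cN}\le\omega_{*}$.

Now let $\omega>\omega_{c}^{\cN}$, and choose
$\omega'\in(\omega_{c}^{\cN},\omega)$. By \eqref{dichotomy},
$m_{\omega'}^{\cN}=m_{\omega}^{\cN}$. So $m_{\omega}^{\cN}$ is not attained, by
Proposition \ref{prop-mono} (ii).
\end{proof}

\section{Proof of Theorem \ref{thm-gap}}

The value $m_{\omega}^{S}$ involves all complex-valued solutions, so we first
reduce to nonnegative radial ones. It is well known that a real solution which
changes sign has action at least $2m_{\omega}^{\cN}$. Young's inequality
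extends this argument to the complex case.

\begin{lemma}\label{lem-phase}
Let $u$ be a nontrivial solution to \eqref{sp} with
$\cS_{\omega}(u)<2m_{\omega}^{\cN}$. Then $u$ is positive and radial, up to a
constant phase factor and a translation.
\end{lemma}

\begin{proof}
Let $\vartheta\in\R$ and $w:=\operatorname{Re}(e^{-i\vartheta}u)$. We claim that
$w$ does not change sign. Suppose that both $w_{\pm}:=\max\{\pm w,0\}$ are
nontrivial, and put $\psi_{\pm}:=t_{\omega}(w_{\pm})w_{\pm}$. Testing the
equation $-\Delta w+\omega w=(|u|^{p-1}+|u|^{4})w$ with $w_{\pm}$, we find
\[
\|\psi_{\pm}\|_{H^1_\omega}^{2}
=\int_{\R^{3}}(|u|^{p-1}+|u|^{4})\psi_{\pm}^{2}\,dx.
\]
Hence, by Young's inequality,
\begin{align*}
m_{\omega}^{\cN}\le\cS_{\omega}(\psi_{\pm})
&=\sum_{q\in\{p+1,6\}}\int_{\{\pm w>0\}}
\Big(\frac12|u|^{q-2}\psi_{\pm}^{2}-\frac1q\psi_{\pm}^{q}\Big)dx\\
&\le\sum_{q\in\{p+1,6\}}\Big(\frac12-\frac1q\Big)\int_{\{\pm w>0\}}|u|^{q}\,dx.
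\end{align*}
Adding the two inequalities gives
$2m_{\omega}^{\cN}\le\cS_{\omega}(u)-\frac12\cN_{\omega}(u)=\cS_{\omega}(u)$,
contrary to the assumption. This proves the claim.

Choose $\vartheta$ so that $\int_{\R^{3}}e^{-i\vartheta}u(x)e^{-|x|}\,dx$ is real
and nonnegative. By the claim for $\vartheta$ and $\vartheta+\frac{\pi}{2}$,
neither the real nor the imaginary part of $e^{-i\vartheta}u$ changes sign. So
the imaginary part vanishes and the real part is nonnegative. The strong
maximum principle gives $e^{-i\vartheta}u>0$, and the theorem of Gidas, Ni and
Nirenberg gives the symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
In both cases $\omega>\omega_{c}^{\cN}$, so $m_{\omega}^{\cN}=m_{\infty}$.
Suppose that $m_{\omega}^{S}=m_{\omega}^{\cN}$, and take nontrivial solutions
$u_{n}$ with $\cS_{\omega}(u_{n})\to m_{\omega}^{\cN}$. By Lemma
\ref{lem-phase}, we may assume that they are positive and radial. If $p<3$,
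Corollary \ref{cor-compact} yields a ground state, which contradicts Theorem
\ref{thm-main}. If $p=3$, then \eqref{key4} yields $\omega\le\omega_{*}$, which
contradicts the assumption.
\end{proof}

\section{Proof of Theorem \ref{thm-end}}

\begin{proof}[Proof of Theorem \ref{thm-end}]
Put $\omega:=\omega_{c}^{\cN}$, and let $\omega_{n}$ increase strictly to
$\omega$. By \eqref{dichotomy} and Propositions \ref{prop-exist} and
\ref{prop-mono}, there are nontrivial nonnegative radial solutions $u_{n}$ with
frequency $\omega_{n}$ such that
$\cS_{\omega_{n}}(u_{n})=m_{\omega_{n}}^{\cN}\le m_{\omega}^{\cN}$.
Corollary \ref{cor-compact} shows that $m_{\omega}^{\cN}$ is attained.
\end{proof}

\section{Proof of Theorem \ref{thm-K}}

\begin{proof}[Proof of Theorem \ref{thm-K}]
Let $u\ne0$ satisfy $\cN_{\omega}(u)=0$. Since $\cK(tu)$ is positive for small
$t>0$ and negative for large $t$, it vanishes for some $t>0$. Then
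\begin{equation}\label{K1}
m_{\omega}^{\cK}\le\cS_{\omega}(tu)\le\cS_{\omega}(u),
\end{equation}
and the second inequality is strict unless $t=1$.

Conversely, let $u\ne0$ satisfy $\cK(u)=0$, and put
$u^{\lambda}:=\lambda^{3/2}u(\lambda\,\cdot)$. Since $\frac32(p-1)>2$, the
function
$\lambda^{-1}\frac{d}{d\lambda}\cS_{\omega}(u^{\lambda})
=\lambda^{-2}\cK(u^{\lambda})$
is strictly decreasing, and it vanishes at $\lambda=1$. Moreover,
$\cN_{\omega}(u^{\lambda})$ tends to $\omega\|u\|_{L^2}^{2}>0$ as $\lambda\to0$
and to $-\infty$ as $\lambda\to\infty$, so it vanishes for some $\lambda>0$.
Then
\begin{equation}\label{K2}
m_{\omega}^{\cN}\le\cS_{\omega}(u^{\lambda})\le\cS_{\omega}(u),
\end{equation}
and the second inequality is strict unless $\lambda=1$.

Taking infima in \eqref{K1} and \eqref{K2} gives
$m_{\omega}^{\cK}=m_{\omega}^{\cN}$. For a minimizer of either problem,
equality holds in the corresponding chain. Thus $t=1$ or $\lambda=1$,
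respectively, and it is also a minimizer of the other problem.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop-exist}}\label{app-exist}

\begin{proof}[Proof of Proposition \ref{prop-exist}]
Replacing $u$ by the Schwarz symmetrization of $|u|$ preserves the $L^{q}$
norms and does not increase $\|\nabla u\|_{L^2}$ (see \cite{LL}). So, by
\eqref{minimax}, problem \eqref{m-N} has a minimizing sequence $\{u_{n}\}$ of
nonnegative radial functions. It is bounded in $H^{1}$ by \eqref{coercive}.
Passing to a subsequence, we may assume that $u_{n}\to u$ weakly in $H^{1}$,
almost everywhere and strongly in $L^{p+1}$, and that
\[
\|u_{n}-u\|_{H^1_\omega}^{2}\to a,\qquad\|u_{n}-u\|_{L^6}^{6}\to b.
\]
Sobolev's inequality gives $a\ge\sigma b^{1/3}$. Put
$h(t):=\frac a2t^{2}-\frac b6t^{6}$. Since
$\cS_{\omega}(tu_{n})\le\cS_{\omega}(u_{n})$, the Brezis--Lieb lemma shows that
\begin{equation}\label{split}
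\cS_{\omega}(tu)+h(t)=\lim_{n\to\infty}\cS_{\omega}(tu_{n})\le m_{\omega}^{\cN}
\qquad\text{for all }t>0.
\end{equation}

Suppose that $a>0$. Then $\sup_{t>0}h(t)\ge m_{\infty}$; this follows from
\eqref{max} if $b>0$, and is obvious if $b=0$. So there is $\tau>0$ such that
$h(\tau)=m_{\infty}$ and $h>0$ on $(0,\tau]$. By \eqref{split},
$\cS_{\omega}(\tau u)\le m_{\omega}^{\cN}-m_{\infty}<0$. Hence $u\ne0$ and
$t_{\omega}(u)<\tau$. But then the left-hand side of \eqref{split} exceeds
$m_{\omega}^{\cN}$ at $t=t_{\omega}(u)$, which is impossible.

Thus $u_{n}\to u$ strongly in $H^{1}$. Consequently $\cN_{\omega}(u)=0$ and
$\cS_{\omega}(u)=m_{\omega}^{\cN}$, which is positive by Proposition
\ref{prop-mono}. So $u$ is a nonnegative radial ground state. Finally,
\[
\langle\cN_{\omega}'(u),u\rangle
=-(p-1)\|u\|_{L^{p+1}}^{p+1}-4\|u\|_{L^6}^{6}<0,
\]
so $\cS_{\omega}'(u)=\mu\,\cN_{\omega}'(u)$ for a Lagrange multiplier $\mu$.
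Pairing with $u$ gives $\mu=0$, and $u$ solves \eqref{sp}.
\end{proof}

\section{Proof of Proposition \ref{prop-mono}}\label{app-mono}

\begin{proof}[Proof of Proposition \ref{prop-mono}]
Let $0<\omega'<\omega$, $u\ne0$ and $\cN_{\omega}(u)=0$. With
$t:=t_{\omega'}(u)$, we have
\[
m_{\omega'}^{\cN}\le\cS_{\omega'}(tu)<\cS_{\omega}(tu)\le\cS_{\omega}(u).
\]
This proves the monotonicity and (ii). For such $u$, Sobolev's inequality also
gives
$\|u\|_{H^1_\omega}^{2}\le C(\|u\|_{H^1_\omega}^{p+1}+\|u\|_{H^1_\omega}^{6})$
with $C=C(p,\omega)$. So $\|u\|_{H^1_\omega}$ is bounded away from zero, and
$m_{\omega}^{\cN}>0$ by \eqref{coercive}.

Dropping one of the two nonlinear terms in \eqref{minimax} and using
\eqref{max}, we get
\[
m_{\omega}^{\cN}\le\Big(\frac12-\frac1q\Big)
\bigg(\frac{\|u\|_{H^1_\omega}}{\|u\|_{L^q}}\bigg)^{\frac{2q}{q-2}}
\qquad\text{for all }u\ne0\text{ and }q\in\{p+1,6\}.
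\]
Fix $\phi\in H^{1}(\R^{3})\setminus\{0\}$. Taking $q=6$ and
$u=\phi(\lambda\,\cdot)$, and letting $\lambda\to\infty$, we obtain
$m_{\omega}^{\cN}\le\frac13\|\nabla\phi\|_{L^2}^{3}/\|\phi\|_{L^6}^{3}$. Since
$\phi$ is arbitrary, $m_{\omega}^{\cN}\le m_{\infty}$. Taking $q=p+1$ and
$u=\phi(\sqrt{\omega}\,\cdot)$, we obtain
$m_{\omega}^{\cN}\le C(p,\phi)\,\omega^{\frac{5-p}{2(p-1)}}$, which tends to $0$
as $\omega\to0$.
\end{proof}

\end{document}
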